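\documentclass{extarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\mathchardef\mhyphen="2D

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{examp}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\W}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\WII}{\mathcal{W}^{\mathrm{II}}}
\newcommand{\DII}{D^{\mathrm{II}}_c}
\newcommand{\Amod}{A\mhyphen mod}
\newcommand{\Ccomod}{C\mhyphen comod}
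\newcommand{\Ccontra}{C\mhyphen contra}
\newcommand{\Lt}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\hocolim}{hocolim}

\title{Injective Models for CDG Modules and the Classification of Curved Koszul Trialities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a curved differential graded algebra $A$, we determine all classes of CDG $A$-modules that contain the contractible modules and are the weakly trivial objects of both an injective and a projective abelian model structure. We prove that such an injective model structure is Koszul dual to the contramodules over some CDG coalgebra if and only if its homotopy category is compactly generated. The resulting Koszul trialities are classified by the thick subcategories of the category of finitely generated twisted modules. The injective Guan-Lazarev model structure of Hoyer and Rasmussen is the finest one with a Koszul dual, but strictly finer ones can exist. We also answer two questions of Hoyer and Rasmussen on the derived tensor product.
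\end{abstract}

\tableofcontents

\section{Introduction}

Positselski's Koszul triality \cite[Section 6]{Pos} identifies the derived category of a DG algebra $A$ with the coderived category of comodules, and with the contraderived category of contramodules, over the bar construction $BA$. Guan and Lazarev \cite{GL} extended the comodule half of this statement to curved differential graded (CDG) algebras. They replace $BA$ by the non-conilpotent extended bar construction $\check BA$, and the acyclic modules by the class
\[
\WII=Tw(A)^\perp .
\]
Here $Tw(A)$ consists of the CDG modules that are finitely generated and free as graded modules, and $\cS^\perp$ denotes the class of all $M$ such that $Hom_A(T,M)$ is acyclic for every $T\in\cS$. The class $\WII$ is the class of weakly trivial objects of a projective model structure, whose homotopy category is the twisted derived category $\DII(\Amod)$.

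The contramodule half is the main theorem of Hoyer and Rasmussen \cite{HR}. They show that $\WII$ also belongs to an injective model structure, and that this structure is Quillen equivalent to $\check BA$-contramodules. Related dualities are known for cobar constructions \cite[Section 6.7]{Pos}, for DG categories \cite{HL} and for bimodules \cite{GHLR}. Each of these results concerns one prescribed class of weak equivalences. In this paper we determine all classes for which the theorem of \cite{HR} holds. We start with the model structures.

\begin{thmx}[Theorem~\ref{thm:model}]\label{A}
Let $A$ be a CDG algebra and $\W$ a class of CDG $A$-modules containing the contractible ones. Then $\W$ is the class of weakly trivial objects of both an injective and a projective abelian model structure if and only if it has the two-out-of-three property for short exact sequences and is closed under products and direct limits. In this case both structures are cofibrantly generated, and the injective one is described as follows:
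\begin{enumerate}
\item The weak equivalences are the maps whose cone lies in $\W$.
\item The cofibrations are the injections.
\item The fibrations are the surjections whose kernel is graded injective and lies in $\W^\perp$.
\end{enumerate}
\end{thmx}

We call such classes \emph{admissible}, and write $\Amod^\W_{inj}$, $\Amod^\W_{proj}$ and $D_\W(A)$ for the two model categories and their common homotopy category. Theorem~\ref{A} holds for arbitrary CDG rings. Over a field, we can decide exactly when a Koszul dual exists.

\begin{thmx}[Theorem~\ref{thm:koszul}, Corollary~\ref{cor:bijection}]\label{B}
For an admissible class $\W$ the following are equivalent:
\begin{enumerate}
\item $D_\W(A)$ is compactly generated.
\item $\W=\cS^\perp$ for a set $\cS\subseteq Tw(A)$.
\item There are a CDG coalgebra $C\neq0$ and a twisting cochain $\tau:C\to A$ such that
\[
Hom^\tau(C,-):\Amod^\W_{inj}\rightleftarrows \Ccontra:Hom^\tau(A,-)
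\]
is a Quillen equivalence.
\end{enumerate}
In this case there is a commutative triangle of equivalences
\[
\begin{tikzcd}[row sep=tiny]
& & D^{co}(\Ccomod)\arrow[dd, equal]\\
D_\W(A)\arrow[urr, equal]\arrow[drr, equal] & &\\
& & D^{ctr}(\Ccontra)\ ,
\end{tikzcd}
\]
and the fibrant objects of $\Amod^\W_{inj}$ are the direct summands of the modules $Hom^\tau(A,P)$. These classes $\W$ are in bijection with the thick subcategories of $Tw(A)$.
\end{thmx}

Proposition~\ref{prop:criterion} gives a necessary and sufficient condition for a given $\tau$ to have this property. The theorem of \cite{HR} is the case $\cS=Tw(A)$, $C=\check BA$. Positselski's triality is the case $\cS=\{A\}$, $C=BA$.

Theorem~\ref{B} gives the twisted derived category a universal property. One might hope that this property holds without any reference to coalgebras, but that is false.

\begin{thmx}[Theorem~\ref{thm:finest}, Theorem~\ref{thm:sums}]\label{C}
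The class $\WII$ is the smallest admissible class with a Koszul dual. There is also a smallest admissible class $\W_{min}$, and it can be strictly smaller than $\WII$. This happens for the de Rham algebra of an interval, and over every field there is an $A$ with $\DII(\Amod)=0$ and $D_{\W_{min}}(A)\neq0$.

If $A$ and the grading group have cardinality less than $\aleph_\omega$, or if Vop\v{e}nka's principle holds, then direct limits may be replaced by direct sums in Theorem~\ref{A}, and $D_{\W_{min}}(A)$ is Positselski's complete derived category.
\end{thmx}

We do not know whether the last assertion holds for algebras of arbitrary size in ZFC. All other results stated in this introduction are unconditional.

Finally, \cite{HR} shows that the tensor product of bimodules is a Quillen bifunctor from two projective Guan-Lazarev structures to an injective one. Two questions are left open there, and we answer both.

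\begin{thmx}[Theorem~\ref{thm:tensor}]\label{D}
The tensor product of bimodules is a Quillen bifunctor from two projective structures to an injective one for any three admissible classes. For the classes $\WII$, this fails if the first variable carries the injective structure, and the derived tensor product is not associative.
\end{thmx}

Several ingredients have precedents. For classes of the form $\cS^\perp$ the existence of the model structures is routine, compare \cite[Section 3.2]{HR}. The injective half of Theorem~\ref{A} uses the purity method of \cite{HJ}. Related statements on definable classes are due to \v{S}aroch \cite{Sar} for cotorsion pairs and to Laking and Vit\'oria \cite{LV} for compactly generated triangulated categories. The coalgebra in Theorem~\ref{B} is a matrix version of the categorical bar construction of \cite{HL}. Our main tool is Lemma~\ref{lem:elim}, a curved relative of the algebraic finiteness obstruction \cite{Ran}. It yields both the projective half of Theorem~\ref{A} and the implication $(1)\Rightarrow(2)$ of Theorem~\ref{B}.

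\section{Preliminaries}

\subsection{Notations and conventions}

As in \cite{HR}, we fix a field $k$ and an abelian grading group $\Gamma$ with a parity. Throughout, $A=(A,d,h)$ is a nonzero CDG algebra and $\kappa_A=\max(\aleph_0,|A|,|\Gamma|)$. A \emph{module} is a left CDG $A$-module. Modules and closed maps of degree zero form the abelian category $\Amod$, with homotopy category $H(\Amod)$ and Hom complexes $Hom_A$. The underlying graded module of $M$ is $M^\#$.

Every class denoted by $\W$ is understood to be closed under isomorphisms and under all shifts $[\gamma]$, $\gamma\in\Gamma$. The orthogonals $\cX^\perp$ and ${}^\perp\cX$ refer to acyclicity of $Hom_A$. The orthogonals $\cX^{\perp_1}$ and ${}^{\perp_1}\cX$ refer to vanishing of $Ext^1$ in $\Amod$.

\subsection{CDG modules and abelian model structures}

The material in this section is standard. Our main reference is \cite[Section 1]{Bec}.

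The category $\Amod$ is the category of graded modules over the ring $A[\delta]=A\oplus A\delta$, where $[\delta,a]=da$ and $\delta^2=h$. The functor $M\mapsto M^\#$ has the exact left adjoint $G(F)=A[\delta]\otimes_AF$ and the exact right adjoint $G[1]$. The module $G(F)$ is contractible, and there is a natural exact sequence
\[
0\to F\to G(F)^\#\to F[-1]\to0 .
\]
The projective objects of $\Amod$ are the contractible graded projective modules, and dually for injective objects.

\begin{definition}
A class $\W$ is \emph{thick} if it contains the contractible modules, is closed under direct summands, and has the two-out-of-three property for short exact sequences. It is \emph{admissible} if it is moreover closed under products and direct limits.
\end{definition}

Closure under direct limits already implies closure under summands, so this agrees with the introduction. A thick class is a thick subcategory of $H(\Amod)$. It contains the totalization of every short exact sequence, because such a totalization is an extension of two contractible modules.

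For thick $\W$, let $\cP_\W$ be the class of graded projective modules in ${}^\perp\W$, and $\cJ_\W$ the class of graded injective modules in $\W^\perp$. Graded split extensions are classified by $H^1Hom_A$, and the adjunctions above extend to $Ext^1$. Hence
\[
{}^{\perp_1}\W=\cP_\W,\qquad \W^{\perp_1}=\cJ_\W .
\]
A module in $\W\cap\cP_\W$ or $\W\cap\cJ_\W$ is contractible. These intersections are therefore the classes of projective and of injective objects. Hovey's correspondence now takes the following form.

\begin{theorem}[{\cite[Theorem 2.2]{Hov}, \cite[Section 1.1]{Bec}}]\label{thm:hovey}
A class $\W$ containing the contractible modules is the class of weakly trivial objects of an injective abelian model structure if and only if it is thick and $(\W,\cJ_\W)$ is a complete cotorsion pair. The fibrant objects are then $\cJ_\W$. Dually, projective structures correspond to complete cotorsion pairs $(\cP_\W,\W)$.
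\end{theorem}

Such a structure is cofibrantly generated if its cotorsion pair is generated by a set \cite[Corollary 4.3]{PS}. The cone of an injection or surjection lies in $\W$ if and only if its cokernel or kernel does. By factorization, the weak equivalences are thus the maps with cone in $\W$, and the homotopy category is $D_\W(A)=H(\Amod)/\W$.

\begin{theorem}[{\cite{ET}, \cite[Section 6]{Hov}}]\label{thm:ET}
Every class ${}^{\perp_1}\cX$ is closed under transfinite extensions. If $\cX$ is a set containing a family of projective generators, then $({}^{\perp_1}(\cX^{\perp_1}),\cX^{\perp_1})$ is a complete cotorsion pair, and its left class consists of the summands of transfinite extensions of members of $\cX$.
\end{theorem}

Finite presentation and purity refer to the ring $A[\delta]$, see \cite{CB}. A short exact sequence is pure if closed maps from finitely presented modules lift along its surjection. Equivalently, it is a direct limit of split sequences. A subset of cardinality at most $\lambda\geq\kappa_A$ lies in a pure submodule of cardinality at most $\lambda$.

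For finitely presented $F$, the functor $Hom_A(F,-)$ preserves direct limits. So it is exact on pure sequences, and $H^*Hom_A(F,-)$ sends pure injections to injections. We call $X$ \emph{pure acyclic} if $Hom_A(F,X)$ is acyclic for all finitely presented $F$. Every closed map $F\to X$ then factors through the finitely presented contractible module $Cone(id_F)$. By Lenzing's criterion \cite[Section 4.1]{CB}, the pure acyclic modules are therefore exactly the direct limits of contractible modules. In particular, they lie in every admissible class.

For a direct system $(M_i)$, let $\hocolim M_i$ be the direct sum totalization of the bar complex with terms $\bigoplus_{i_0<\dots<i_n}M_{i_0}$. It is built from direct sums of the $M_i$ by finitely many graded split extensions at each stage, followed by a telescope. The cone of
\begin{equation}\label{eq:hocolim}
\hocolim M_i\to\varinjlim M_i
\end{equation}
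is the direct limit over $j$ of the contractible cones of $\hocolim_{i\leq j}M_i\to M_j$. Hence it is pure acyclic.

\subsection{Comodules, contramodules and twisting cochains}\label{sec:coalg}

Let $C$ be a CDG coalgebra. We use the following results of \cite[Sections 4.4, 5.1, 5.2, 5.5, 6.2 and 8.2]{Pos}.

\begin{enumerate}
\item The category $\Ccomod$ has a model structure with homotopy category $D^{co}(\Ccomod)$. Its cofibrations are the injections, its fibrations are the surjections with graded injective kernel, and its weak equivalences are the maps with coacyclic cone. Morphisms into a graded injective comodule are the same in the homotopy category and in $D^{co}$. The dual statements hold for $\Ccontra$ and $D^{ctr}(\Ccontra)$.

\item The functor $\Psi_C=Hom_C(C,-)$ is a DG equivalence from graded injective comodules to graded projective contramodules. It induces an equivalence $D^{co}(\Ccomod)\simeq D^{ctr}(\Ccontra)$.

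\item The category $D^{co}(\Ccomod)$ is compactly generated by the finite dimensional CDG comodules, and hence by the simple ones.

\item A twisting cochain $\tau:C\to A$ is a Maurer-Cartan element of the convolution CDG algebra $Hom(C,A)$. It gives DG adjunctions, with left adjoints written on the left,
\[
A\otimes^\tau-:\Ccomod\rightleftarrows\Amod:C\otimes^\tau-,\qquad
Hom^\tau(C,-):\Amod\rightleftarrows\Ccontra:Hom^\tau(A,-).
\]
\end{enumerate}

The isomorphism $Hom_C(C,C\otimes M)\cong Hom(C,M)$ matches the twisting terms of the differentials (see \cite[Section 3.2]{HR}). Hence
\begin{equation}\label{eq:psi}
\Psi_C(C\otimes^\tau M)\cong Hom^\tau(C,M).
\end{equation}

\section{Admissible model structures}

\subsection{Construction}

This section does not use that $k$ is a field.

\begin{theorem}\label{thm:model}
A class $\W$ containing the contractible modules is the class of weakly trivial objects of both an injective and a projective abelian model structure if and only if it is admissible. Both structures are then cofibrantly generated. The fibrant objects of the first are $\cJ_\W$, and the cofibrant objects of the second are $\cP_\W$.
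\end{theorem}

The proof needs three preparatory results.

\begin{lemma}\label{lem:elim}
Let $P$ be a module and $f$ a closed endomorphism homotopic to $id_P$. Suppose that, as a map of graded modules, $f$ factors through a projective graded module $F$. Then $P\oplus P[1]$ is homotopy equivalent to a module $T$ with $T^\#\cong F\oplus F[1]$.
\end{lemma}
\begin{proof}
Write $f=\pi g$ with $g:P^\#\to F$ and $\pi:F\to P^\#$, and put
\[
Y=Cone(1-f)\oplus G(F[1]).
\]
Since $1-f$ is null-homotopic, $Y$ is homotopy equivalent to $P\oplus P[1]$. The graded map $(1,g):P^\#[1]\to P^\#[1]\oplus F[1]\subseteq Y^\#$ extends to a closed map $\iota:G(P^\#[1])\to Y$. We obtain a morphism of exact sequences of graded modules
\[
\begin{tikzcd}
0\ar[r] & P^\#[1]\ar[r]\ar[d,"{(1,g)}"] & G(P^\#[1])^\#\ar[r]\ar[d,"\iota"] & P^\#\ar[r]\ar[d,"{(1-\pi g,\,g)}"] & 0\\
0\ar[r] & P^\#[1]\oplus F[1]\ar[r] & Y^\#\ar[r] & P^\#\oplus F\ar[r] & 0\ .
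\end{tikzcd}
\]
The outer vertical maps have the retractions $(1,0)$ and $(1,\pi)$, whose kernels are isomorphic to $F[1]$ and $F$. By the snake lemma, $\iota$ is injective and its cokernel $T$ is, as a graded module, an extension of $F$ by $F[1]$. As $F$ is projective, $T^\#\cong F\oplus F[1]$. So $Y\to T$ is a graded split surjection with contractible kernel, hence a homotopy equivalence.
\end{proof}

Recall that $\W$ is \emph{preenveloping} if every module $M$ has a closed map to a member of $\W$ through which all other such maps factor.

\begin{prop}\label{prop:approx}
Let $\W$ be thick and preenveloping. Then every module $M$ admits a closed map $P\to M$ with $P\in\cP_\W$ and cone in $\W$. Consequently $\W=\cP_\W^\perp$.
\end{prop}
\begin{proof}
Idempotents split in $H(\Amod)$, since it has direct sums \cite{BN}. In a triangulated category with split idempotents, the inclusion of a preenveloping thick subcategory has a left adjoint. This is the dual of \cite[Proposition 1.4]{Nee10}. Thus there is a triangle $P\to M\to X\to P[1]$ with $X\in\W$ and $P\in{}^\perp\W$. We must show that $P$ is homotopy equivalent to a graded projective module.

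Choose an exact sequence $0\to K\to Q\xrightarrow{\pi}P\to0$ with $Q$ a projective object. Its totalization $Z$ lies in $\W$, so $Hom_A(P,Z)$ is acyclic. By left exactness of $Hom_A(P,-)$, this complex is quasi-isomorphic to a shift of the cokernel of
\[
\pi_*:Hom_A(P,Q)\to Hom_A(P,P).
\]
So $id_P$ is a coboundary in the cokernel. This means that $id_P=\pi g+d(s)$ for graded maps $g$ and $s$. Lemma~\ref{lem:elim}, applied to $f=\pi g$, shows that $P$ is a homotopy retract of a graded projective module $T$. The mapping telescope of the corresponding endomorphism of $T$ is graded projective and homotopy equivalent to $P$.

Finally, if $M\in\cP_\W^\perp$, then $P\to M$ is null-homotopic. So $M$ is a homotopy summand of $X$ and lies in $\W$.
\end{proof}

\begin{lemma}\label{lem:pure}
An admissible class $\W$ is closed under pure submodules and pure quotients.
\end{lemma}
\begin{proof}
Let $M\subseteq N$ be pure with $N\in\W$. It suffices to show that $M\in\W$. We first construct a pure coresolution of $M$ by members of $\W$.

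Write $N/M$ as a direct limit of finitely presented modules and pull back. This gives $N=\varinjlim_{i\in I}N_i$, with compatible injections $M\to N_i$ admitting retractions $r_i$. For any module $X$ set
\[
\rho X=\varinjlim_{i\in I}\ \prod_{j\geq i}X .
\]
The functor $\rho$ is exact, and it preserves $\W$ and pure injections. The diagonal $\eta_X:X\to\rho X$ is a pure injection. The maps $N_i\to\prod_{j\geq i}M$ with components $N_i\to N_j\xrightarrow{r_j}M$ are compatible, so $\eta_M$ factors through $N$.

Let $RX$ be the direct limit of the modules $\rho^nX$ along the maps $\rho^n(\eta_X)$. Then $R$ is exact, preserves $\W$, and comes with a pure injection $X\to RX$. The map $\rho^n(\eta_M)$ factors through $\rho^nN$, so $RM\cong\varinjlim\rho^nN\in\W$. Put
\[
M_0=M,\qquad E^n=RM_n,\qquad M_{n+1}=E^n/M_n .
\]
The exact sequences $0\to E^n\to RE^n\to E^{n+1}\to0$ show inductively that every $E^n$ lies in $\W$.

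Now let $X_n$ be the totalization of $M\to E^0\to\dots\to E^{n-1}$, with $M$ in position zero. The projection $X_{n+1}\to X_n$ is a graded split surjection with kernel $E^n[-n-1]$. Its connecting map is, up to sign, the composite
\[
X_n\to M_n[-n]\to E^n[-n].
\]
Let $F$ be finitely presented. By purity, the first map is bijective and the second injective on $H^*Hom_A(F,-)$. Hence $X_{n+1}\to X_n$ vanishes on $H^*Hom_A(F,-)$. By the Milnor sequence, $X=\varprojlim X_n$ is pure acyclic, so $X\in\W$.

The kernels $K_n$ of $X_n\to M$ lie in $\W$ and form a tower of surjections. The exact sequence $0\to\varprojlim K_n\to\prod K_n\to\prod K_n\to0$ gives $\varprojlim K_n\in\W$. Therefore $M=X/\varprojlim K_n\in\W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}]
Suppose that $\W$ is admissible.

\emph{The injective structure.} Let $\cX$ be a set of representatives of the members of $\W$ of cardinality at most $\kappa_A$. It contains the projective generators $G(A)[\gamma]$. By Lemma~\ref{lem:pure}, every nonzero member of $\W$ has a nonzero submodule in $\cX$, and the quotient again lies in $\W$. Since $\W$ is closed under extensions and direct limits, it follows that $\W$ is exactly the class of transfinite extensions of members of $\cX$. By Theorem~\ref{thm:ET}, $(\W,\cJ_\W)$ is a complete cotorsion pair generated by a set. Theorem~\ref{thm:hovey} gives the model structure.

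\emph{The projective structure.} By Lemma~\ref{lem:pure}, every map from a module $M$ to a member of $\W$ factors through a member of $\W$ of cardinality at most $|M|+\kappa_A$. The product of a representative set of such maps is a preenvelope, as in \cite{RS}. So Proposition~\ref{prop:approx} gives, for each finitely presented $F$, a triangle $P_F\to F\to X_F\to P_F[1]$ with $P_F\in\cP_\W$ and $X_F\in\W$.

Suppose that $Hom_A(P_F,M)$ is acyclic for all $F$. Every closed map $F\to M$ factors through $X_F$ up to homotopy, and hence strictly through $X_F\oplus Cone(id_F)\in\W$. So $M$ is a pure quotient of a direct sum of members of $\W$, and $M\in\W$. Thus $\W$ is the right $Ext^1$-orthogonal of the set of all shifts of the $P_F$. Theorems~\ref{thm:ET} and~\ref{thm:hovey} give the model structure.

\emph{Necessity.} Suppose that both structures exist. Then $\W$ is thick. It is closed under products as a right $Ext^1$-orthogonal, and under transfinite extensions as a left one. For direct limits it suffices to treat continuous chains $(M_\alpha)_{\alpha\leq\lambda}$ with $\lambda$ a limit ordinal and $M_\alpha\in\W$ for $\alpha<\lambda$, see \cite[Section 1.A]{AR}. We use a standard argument.

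For $\alpha>0$ let $N_\alpha=\bigoplus_{\beta<\alpha}M_{\beta+1}$, and let $K_\alpha$ be the kernel of the surjection $N_\alpha\to M_\alpha$. The $K_\alpha$ form a continuous chain of injections. For $\alpha<\lambda$ they lie in $\W$, and so do their successive quotients. Hence $K_\lambda\in\W$, and $M_\lambda=N_\lambda/K_\lambda\in\W$.
\end{proof}

\begin{examp}\label{ex:perp}
For $T\in Tw(A)$ the functor $Hom_A(T,-)$ is exact and preserves products and direct limits. So $\cS^\perp$ is admissible for every $\cS\subseteq Tw(A)$. The members of $\cS$ are compact generators of $D_{\cS^\perp}(A)$. Taking $\cS=Tw(A)$ gives the projective structure of \cite{GL} and the injective structure of \cite{HR}.
\end{examp}

\subsection{Curved Koszul triality}

\begin{theorem}\label{thm:koszul}
For an admissible class $\W$ the following are equivalent:
\begin{enumerate}
\item $D_\W(A)$ is compactly generated.
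\item $\W=\cS^\perp$ for a set $\cS\subseteq Tw(A)$.
\item There is a twisting cochain $\tau:C\to A$ with $C\neq0$ such that $Hom^\tau(C,-):\Amod^\W_{inj}\to\Ccontra$ is a left Quillen equivalence.
\end{enumerate}
For every such $\tau$, the functor $C\otimes^\tau-:\Amod^\W_{proj}\to\Ccomod$ is a right Quillen equivalence, and the triangle of Theorem~\ref{B} commutes. Moreover, $\cJ_\W$ consists of the summands of the modules $Hom^\tau(A,P)$ with $P\in\Ccontra$, and $\cP_\W$ consists of the summands of the modules $A\otimes^\tau N$ with $N\in\Ccomod$.
\end{theorem}

We first determine the compact objects for an arbitrary admissible class.

\begin{prop}\label{prop:compact}
Let $\W$ be admissible. An object of $D_\W(A)$ is compact if and only if it is a summand of a module in $Tw(A)\cap{}^\perp\W$.
\end{prop}
\begin{proof}
Direct sums in $D_\W(A)$ are computed in $\Amod$, since $\W$ is closed under them. For $P\in{}^\perp\W$, morphisms $P\to M$ in $D_\W(A)$ are given by $H^0Hom_A(P,M)$. This proves sufficiency.

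Conversely, represent a compact object by $P\in\cP_\W$. Then $Hom_A(P,-)$ preserves direct sums up to quasi-isomorphism. It also preserves graded split exact sequences, and therefore it preserves $\hocolim$ up to quasi-isomorphism. Write $P$ as the directed union of its finitely generated submodules $P_i$. The cone of \eqref{eq:hocolim} lies in $\W$, so both maps
\[
\hocolim Hom_A(P,P_i)\to Hom_A(P,\hocolim P_i)\to Hom_A(P,P)
\]
are quasi-isomorphisms. Their composite takes values in $\bigcup_iHom_A(P,P_i)$. Hence $id_P$ is homotopic to a closed map $f$ with image in some $P_i$.

The graded module $P_i^\#$ is finitely generated, and $P^\#$ is a summand of a free module. So $f$ factors through a finitely generated free graded module. By Lemma~\ref{lem:elim}, $P\oplus P[1]$ is homotopy equivalent to a module in $Tw(A)$. This module lies in ${}^\perp\W$ because $P$ does.
\end{proof}

Next, let $\tau:C\to A$ be any twisting cochain. Let $\W_\tau$ be the right orthogonal of the modules $A\otimes^\tau V$, where $V$ runs over the simple CDG $C$-comodules. These modules lie in $Tw(A)$, so $\W_\tau$ is admissible.

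\begin{prop}\label{prop:criterion}
A module $M$ lies in $\W_\tau$ if and only if $Hom^\tau(C,M)$ is contraacyclic. Both adjunctions
\[
\Amod^{\W_\tau}_{inj}\rightleftarrows\Ccontra,\qquad \Ccomod\rightleftarrows\Amod^{\W_\tau}_{proj}
\]
are Quillen, and the following are equivalent:
\begin{enumerate}
\item The first is a Quillen equivalence.
\item The second is a Quillen equivalence.
\item For every simple CDG $C$-comodule $V$, the unit $V\to C\otimes^\tau A\otimes^\tau V$ has a coacyclic cone.
\end{enumerate}
\end{prop}
\begin{proof}
The comodule $C\otimes^\tau M$ is graded injective, and $Hom_A(A\otimes^\tau V,M)\cong Hom_C(V,C\otimes^\tau M)$. By facts (1) and (3) of Section~\ref{sec:coalg}, $M\in\W_\tau$ if and only if $C\otimes^\tau M$ is coacyclic, that is, contractible. By \eqref{eq:psi} and fact (2), this holds if and only if $Hom^\tau(C,M)$ is contractible, that is, contraacyclic.

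Both functors are exact and commute with cones, so they preserve and reflect weak equivalences. The functor $Hom^\tau(C,-)$ has graded projective values, so it sends injections to cofibrations. The functor $C\otimes^\tau-$ has graded injective values, so it sends surjections to fibrations. Hence both adjunctions are Quillen. By \eqref{eq:psi}, the two induced functors on $D_{\W_\tau}(A)$ differ by the equivalence $D^{co}(\Ccomod)\simeq D^{ctr}(\Ccontra)$. This proves $(1)\Leftrightarrow(2)$.

The functor $C\otimes^\tau-$ is conservative on $D_{\W_\tau}(A)$. So it is an equivalence if and only if the unit is invertible on all of $D^{co}(\Ccomod)$. The objects on which the unit is invertible form a localizing subcategory, since both functors preserve direct sums. Now fact (3) gives $(2)\Leftrightarrow(3)$.
\end{proof}

It remains to construct a coalgebra from a prescribed set of twisted modules.

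\begin{prop}\label{prop:construction}
For every set $\cS\subseteq Tw(A)$ there is a twisting cochain $\tau:C\to A$ with $C\neq0$ and $\W_\tau=\cS^\perp$ that satisfies the conditions of Proposition~\ref{prop:criterion}.
\end{prop}
\begin{proof}
Discarding zero modules and adding the contractible module $G(A)$ if necessary, we may assume that $\cS=\{T_i\}_{i\in I}$ with $I\neq\emptyset$, $T_i^\#=A\otimes V_i$ and $V_i\neq0$. Put
\[
E_{ij}=Hom_A(T_i,T_j)=V_i^*\otimes A\otimes V_j .
\]
Matrix multiplication $E_{ij}\otimes E_{jl}\to E_{il}$ makes $E$ a DG category. The differential of $T_i$ is given by an element $x_i\in E_{ii}^1$ with $h+dx_i+x_i^2=0$, and the differential of $E_{ij}$ is $e\mapsto de+x_ie-(-1)^{|e|}ex_j$.

\emph{The coalgebra.} Choose graded complements $\bar E_{ii}$ of $k\cdot1$ in $E_{ii}$, and put $\bar E_{ij}=E_{ij}$ for $i\neq j$. Let $D=\bigoplus D_{ij}$ be the bar construction of $E$, see \cite[Section 6.1]{Pos} and \cite[Section 3]{HL}. Here $D_{ij}$ is spanned by the composable words $[e_1|\dots|e_n]$ in $\bar E$ from $i$ to $j$, including an empty word $[\,]_i$ when $i=j$. It is a CDG coalgebra under deconcatenation. Its differential preserves each $D_{ij}$, and both the differential and the curvature vanish on the empty words. The projection $\theta$ to words of length one is a Maurer-Cartan element of the convolution algebra $\prod_{i,j}Hom(D_{ij},E_{ij})$.

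Define
\[
C=\bigoplus_{i,j}V_i\otimes D_{ij}\otimes V_j^* .
\]
The comultiplication deconcatenates a word and inserts the canonical element of $V_l^*\otimes V_l$ at the cut. The differential is that of $D$. The counit and the curvature are those of $D$, multiplied by the pairings $V_i\otimes V_i^*\to k$. Thus $C$ is a matrix coalgebra over $D$. Since all $V_i$ are nonzero, the functor $N=\bigoplus N_i\mapsto\bigoplus V_i\otimes N_i$ is an exact DG equivalence from $D$-comodules to $C$-comodules.

\emph{The twisting cochain.} As graded algebras,
\[
Hom(C,A)\cong\prod_{i,j}Hom(D_{ij},V_i^*\otimes A\otimes V_j)=\prod_{i,j}Hom(D_{ij},E_{ij}).
\]
Let $x$ be the element that sends $[\,]_i$ to $x_i$ and kills nonempty words. Twisting the CDG algebra $Hom(C,A)$ by $x$ replaces the differential of $A$ by that of $E$, and it replaces $h$ by $h+dx_i+x_i^2=0$. The result is the convolution CDG algebra of $D$ and $E$. Hence $\tau=x+\theta$ is a twisting cochain.

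Let $N$ be a nonzero CDG $D$-comodule. The elements whose coaction involves only empty words form a nonzero CDG subcomodule, which is just a family of complexes of vector spaces. So the simple $D$-comodules are the shifts of the comodules $k\cdot[\,]_j$. The simple $C$-comodules are therefore the shifts of the $V_j$. Since $A\otimes^\tau V_j=T_j$, we have $\W_\tau=\cS^\perp$.

\emph{The criterion.} The unit $V_j\to C\otimes^\tau T_j$ corresponds to the map of $D$-comodules
\[
k\cdot[\,]_j\longrightarrow N=\bigoplus_{i,l}D_{il}\otimes^\theta E_{lj},\qquad [\,]_j\mapsto[\,]_j\otimes1 .
\]
Give $[e_1|\dots|e_m]\otimes1$ weight $m$, and give $[e_1|\dots|e_m]\otimes e$ weight $m+1$ for $e\in\bar E$. The span $F_nN$ of the elements of weight at most $n$ is a CDG subcomodule, and $F_0N$ is the image of the unit.

For $n>0$, the coaction on $F_nN/F_{n-1}N$ involves only empty words. As a family of complexes, this quotient is the cone of the isomorphism
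\[
[e_1|\dots|e_n]\otimes1\longmapsto\pm[e_1|\dots|e_{n-1}]\otimes e_n ,
\]
so it is contractible. Coacyclic comodules are closed under extensions and, by the telescope sequence, under countable unions. Hence $N/F_0N$ is coacyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:koszul}]
If (1) holds, then $\cS=Tw(A)\cap{}^\perp\W$ generates $D_\W(A)$ by Proposition~\ref{prop:compact}. This says that $\W=\cS^\perp$. The implication $(2)\Rightarrow(3)$ is Proposition~\ref{prop:construction}, and $(3)\Rightarrow(1)$ follows from facts (2) and (3) of Section~\ref{sec:coalg}.

Let $\tau$ be as in (3). All modules are cofibrant, so $M\in\W$ if and only if $Hom^\tau(C,M)$ is contraacyclic. Thus $\W=\W_\tau$. Proposition~\ref{prop:criterion} gives the second Quillen equivalence, and \eqref{eq:psi} gives the triangle.

All contramodules are fibrant, so every $Hom^\tau(A,P)$ is fibrant, and the unit
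\[
M\to Hom^\tau(A,Hom^\tau(C,M))
\]
is a weak equivalence. It is injective because the counit of $C$ is nonzero. So it splits whenever $M$ is fibrant. Dually, every $A\otimes^\tau N$ is cofibrant, and the trivial fibration $A\otimes^\tau C\otimes^\tau M\to M$ splits whenever $M$ is cofibrant.
\end{proof}

We say that $\W$ \emph{has a Koszul dual} if it satisfies the conditions of Theorem~\ref{thm:koszul}.

\begin{corollary}\label{cor:bijection}
The assignment $\cS\mapsto\cS^\perp$ is an order-reversing bijection from the thick subcategories of $Tw(A)\subseteq H(\Amod)$ that are closed under all shifts to the admissible classes with a Koszul dual.
\end{corollary}
\begin{proof}
Surjectivity follows from Theorem~\ref{thm:koszul}. For injectivity, let $\W=\cS^\perp$ and $T\in Tw(A)\cap{}^\perp\W$. Then $T$ is compact in $D_\W(A)$, which is compactly generated by $\cS$. So $T$ is a summand of a member of $\cS$ by \cite[Lemma 2.2]{Nee92}. The quotient functor is fully faithful on ${}^\perp\W$, so the same holds in $H(\Amod)$. Hence $\cS=Tw(A)\cap{}^\perp\W$.
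\end{proof}

\begin{remark}
For $C=\check BA$, the comodule adjunction is a Quillen equivalence for the class $\WII$ by \cite[Theorem 4.7]{GL}. Proposition~\ref{prop:criterion} then recovers the Quillen equivalence and the triality of \cite{HR}. For a DG algebra and $\cS=\{A\}$, the coalgebra of Proposition~\ref{prop:construction} is $BA$.
\end{remark}

\subsection{The finest model structure}

By the proof of Theorem~\ref{thm:model}, an admissible class is determined by its members of cardinality at most $\kappa_A$. The intersection $\W_{min}$ of all admissible classes is therefore defined, and it is admissible.

\begin{theorem}\label{thm:finest}
The class $\WII$ is the smallest admissible class with a Koszul dual. The category $D_{\W_{min}}(A)$ is compactly generated if and only if $\W_{min}=\WII$. Over every field there is a CDG algebra for which this equality fails, and it fails for the de Rham algebra of $[0,1]$.
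\end{theorem}
\begin{proof}
The first two assertions follow from Theorem~\ref{thm:koszul}, because $\WII\subseteq\cS^\perp$ for all $\cS\subseteq Tw(A)$. The last is proved by the following two examples.
\end{proof}

\begin{examp}
This example combines an idempotent ideal, as in \cite{Kel}, with a vanishing phenomenon from \cite{KLN}. Let
\[
A=k[u,t_1,t_2,\dots]/(t_1^2,\ t_{n+1}^2-t_n,\ ut_n\mid n\geq1),
\]
with $|u|=2$, $|t_n|=0$, $d=0$ and $h=u$. The ideal $\mathfrak m=(t_1,t_2,\dots)$ is idempotent, its finitely generated subideals are nilpotent, and $A/\mathfrak m=k[u]$.

The differential of $T\in Tw(A)$ is a matrix $\partial$ with $\partial^2=u$. Reduce modulo $\mathfrak m$ and differentiate with respect to $u$. This gives $\partial\partial'+\partial'\partial=1$ over $k[u]$. For a lift $s$ of $\partial'$, the null-homotopic map $\partial s+s\partial$ is the identity plus a nilpotent matrix, so it is invertible. Hence $T$ is contractible, and $\DII(\Amod)=0$.

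Now let $\W$ be the class of modules with $\mathfrak m\cdot\ker d\subseteq\operatorname{im}d$. It contains the contractible modules. Testing one $t_n$ at a time shows that it is closed under products and direct limits. The graded modules killed by $\mathfrak m$ form a Serre subcategory. In the quotient category $d^2=0$, because $\mathfrak mu=0$, and $\W$ consists of the modules that become acyclic there. The long exact cohomology sequence gives the two-out-of-three property, so $\W$ is admissible. The module $A/(u)$ with zero differential does not lie in $\W$. Hence $D_{\W_{min}}(A)\neq0$.
\end{examp}

\begin{examp}
This example is suggested by the failure of compact generation for sheaves on a manifold \cite{Nee01}. Let $k=\mathbb R$ and $\Gamma=\mathbb Z$, and let $A$ be the smooth de Rham algebra of $[0,1]$, with coordinate $z$. For $0<t<1$ let $I_t$ be the DG ideal of forms with support in $[0,t)$.

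The submodule $I_tM$ consists of the $m$ with $\phi m=m$ for some function $\phi\in I_t$. So $M\mapsto I_tM$ is exact, and it preserves direct limits and contractible modules. Cutoff functions also give
\[
I_t\prod_iM_i=\bigcup_{s<t}\ \prod_iI_sM_i .
\]
Thus the class $\W$ of modules such that every $I_tM$ is acyclic is admissible.

Let $M$ be the ideal of forms vanishing near $0$. Then $I_tM$ is the complex of compactly supported forms on $(0,t)$, which has $H^1=\mathbb R$. So $M\notin\W$. On the other hand, let $T\in Tw(A)$ with $T^\#=A\otimes V$. Then $Hom_A(T,M)$ is, up to shift, the cone of an operator
\[
\partial_z+\omega(z):V^*\otimes M^0\to V^*\otimes M^0,
\]
where $\omega$ is a smooth matrix. This operator is bijective, by existence and uniqueness for linear differential equations. Hence $M\in\WII$ but $M\notin\W_{min}$.
\end{examp}

Positselski \cite[Section 3]{Pos} calls a module \emph{completely acyclic} if it lies in the smallest thick class closed under direct sums and products. The quotient by this class is the \emph{complete derived category}. Completely acyclic modules lie in $\W_{min}$, so the two examples also show that the complete and the twisted derived category differ in general.

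\begin{theorem}\label{thm:sums}
Assume that $\kappa_A<\aleph_\omega$, or that Vop\v{e}nka's principle holds. Then every thick class $\W$ closed under direct sums and products is admissible. In particular, $\W_{min}$ is the class of completely acyclic modules, and the complete derived category has an injective and a projective model.
\end{theorem}
\begin{proof}
The class $\W$ is closed under $\hocolim$. By \eqref{eq:hocolim}, it suffices to show that it contains every pure acyclic module $X$.

If $\kappa_A=\aleph_n$, then $\Amod$ has pure global dimension at most $n+1$ \cite{Sim}. So $X$ has a finite pure resolution by modules $Q_i$ that are summands of direct sums of finitely presented modules. Its totalization $Q$ is again pure acyclic. Hence each $Hom_A(Q_i,Q)$ is acyclic, and so is $Hom_A(Q,Q)$. Thus $Q$ is contractible. The cone of $Q\to X$ is the totalization of a finite exact complex, so it lies in $\W$. Therefore $X\in\W$.

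Under Vop\v{e}nka's principle, every class in a locally presentable category that is closed under products and retracts is preenveloping \cite[Theorem 6.26]{AR}. By Proposition~\ref{prop:approx}, it is then enough to show that $Hom_A(P,X)$ is acyclic for every graded projective $P$. For complexes this is a special case of a result in \cite{Emm}.

By Kaplansky's theorem, $P^\#$ is a direct sum of countably generated projective modules. Each summand lies in a countable subsum that is stable under $d$. So $P$ is a transfinite extension of countably generated graded projective modules, and by Theorem~\ref{thm:ET} we may assume that $P$ is countably generated. Then $P$ is countably presented, so $P=\varinjlim_{n\in\mathbb N}F_n$ with $F_n$ finitely presented. The sequence
\[
0\to\bigoplus F_n\to\bigoplus F_n\to P\to0
\]
is graded split. Hence $Hom_A(P,X)$ is acyclic.
\end{proof}

The same argument gives a conditional answer to one half of an open problem recalled in \cite[Section 3.2]{HR}.

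\begin{corollary}
Under Vop\v{e}nka's principle, the contraderived categories of $A$ in the sense of Positselski and of Becker coincide.
\end{corollary}
\begin{proof}
Positselski's contraacyclic modules form a thick class $\W$ closed under products, which is therefore preenveloping. Becker's contraacyclic modules form the right orthogonal of all graded projective modules. This class is thick and closed under products, so it contains $\W$. It is contained in $\cP_\W^\perp$, which equals $\W$ by Proposition~\ref{prop:approx}.
\end{proof}

\subsection{The derived tensor product}

We regard $A$-$B$-bimodules as $A\otimes B^{op}$-modules. As in \cite[Section 3.4]{HR}, the derived tensor product $\Lt_B$ of twisted derived categories of bimodules is computed by taking projective cofibrant replacements of both factors.

\begin{theorem}\label{thm:tensor}
Let $A$, $B$ and $D$ be CDG algebras.
\begin{enumerate}
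\item For any admissible classes $\W_1,\W_2,\W_3$, the functor
\[
\otimes_B:A\mhyphen mod\mhyphen B^{\W_1}_{proj}\times B\mhyphen mod\mhyphen D^{\W_2}_{proj}\to A\mhyphen mod\mhyphen D^{\W_3}_{inj}
\]
is a Quillen bifunctor.
\item For the classes $\WII$, this fails in general if the first factor carries the injective structure.
\item For the classes $\WII$, the derived tensor product is not associative in general.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Cofibrations of the projective structures are graded split injections. The pushout product of two of them, with cokernels $P$ and $Q$, is thus an injection with cokernel $P\otimes_BQ$. If one of the two is trivial, then $P$ or $Q$ is contractible, and so is $P\otimes_BQ$.

For the counterexamples let $B=k[\epsilon]/(\epsilon^2)$, with $|\epsilon|=1$, $d=0$ and $h=0$. It is graded commutative, so we identify its left and right modules. With $x,y,z$ of degree zero, consider
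\[
X_x=(B\otimes k[x],\ \epsilon x),\qquad X_y=(B\otimes k[y],\ \epsilon y),\qquad M=(B\otimes k(z),\ \epsilon z).
\]
We view $X_x$ as a $k[x]$-$B$-bimodule and $X_y$ as a $B$-$k[y]$-bimodule. The latter appears in \cite[Section 3.4]{HR}. Both are finitely generated twisted bimodules, hence cofibrant.

For $T\in Tw(B)$, the complexes $Hom_B(T,M)$ and $T\otimes_BM$ are, up to shift, cones of operators $\pm z+\psi$, where $\psi$ is a finite matrix over $k$. These operators are invertible over $k(z)$, so both complexes are acyclic. Thus $M\in\WII$. Moreover, $Q\otimes_BM$ is acyclic for every cofibrant $Q$, because such a $Q$ lies in the localizing subcategory of the homotopy category generated by $Tw(B)$. We also use that weak equivalences over a DG algebra are quasi-isomorphisms.

(2) Take $A=k$ and $D=k[y]$. The map $0\to M$ is a trivial cofibration of the injective structure. But $M\otimes_BX_y$ is the two-term complex
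\[
k(z)[y]\xrightarrow{z\pm y}k(z)[y],
\]
which is not acyclic.

(3) Regard $k[x]$ as a $k$-$k[x]$-bimodule. We compare
\[
Y_1=k[x]\Lt_{k[x]}(X_x\Lt_BX_y)\qquad\text{and}\qquad Y_2=(k[x]\Lt_{k[x]}X_x)\Lt_BX_y .
\]
The bimodule $X_x\otimes_BX_y$ is the two-term complex $k[x,y]\xrightarrow{x\pm y}k[x,y]$, which is already cofibrant. So the cohomology of $Y_1$ is a free $k[y]$-module of rank one.

On the other hand, $Y_2=Q\otimes_BX_y$, where $Q$ is a cofibrant replacement of $X_x$ as a $B$-module. The complex $Y_2\otimes_{k[y]}k(y)\cong Q\otimes_BM$ is acyclic, so the cohomology of $Y_2$ is torsion. Hence $Y_1$ and $Y_2$ are not isomorphic in $\DII(mod\mhyphen k[y])$.
\end{proof}

\begin{remark}
A different class of weakly trivial bimodules is used in \cite{GHLR}. By Theorem~\ref{thm:koszul}, the right orthogonal of the external tensor products of finitely generated twisted modules is another admissible class with a Koszul dual. Statements (2) and (3) concern only the classes $\WII$ used in \cite{HR}.
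\end{remark}

\end{document}
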